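\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\ch}{\operatorname{ch}_\ell}
\newcommand{\bu}{\mathbf U}
\newcommand{\bn}{\mathbf n}
\newcommand{\Z}{\mathbf Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\tilde{\mathfrak g}}

\begin{document}

\title[Multiplicities in $q$--characters]{Multiplicities in the $q$--characters of quantum affine algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every node of every untwisted quantum loop algebra, we show that the largest multiplicity of an $\ell$--weight in the Kirillov--Reshetikhin modules is a product of factorials indexed by positive roots. We find all nodes at which the multiplicities are powers of two, and at these nodes we give a closed formula for the $q$--characters in terms of sets of orthogonal roots. We also give a criterion, valid in all types, for the $q$--character of a simple module to have such a formula.
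\end{abstract}

\maketitle

\section*{Introduction}

The $q$--character \cite{FR} of a finite--dimensional module $V$ for a quantum loop algebra records the dimensions of the generalized eigenspaces of the imaginary subalgebra. These dimensions, which we call the multiplicities of $V$, are the subject of this paper. Chari and Moura \cite{CM} computed in closed form the $q$--characters of the fundamental modules of classical type. The multiplicities are $1$ in types $A$, $B$, $C$, and in type $D$ they are $2^M$ for an explicit statistic $M$; see also \cite{Na1}, \cite{He}, \cite{TDL}. Mukhin and Young \cite{MY} gave a combinatorial criterion for a multiplicity--free sum to be the $q$--character of a simple module, and applied it to snake modules of types $A$ and $B$. The fundamental modules of types $F$ and $E$ have been treated by computer \cite{He}, \cite{Na2}.

For Kirillov--Reshetikhin modules, the multiplicities are Euler characteristics of quiver Grassmannians \cite{HL}. They are also coefficients of generalized minors, by work of Francone and Leclerc \cite{FL} in the simply--laced types and of Bi \cite{Bi} in general. Bi deduced that the multiplicities at a fixed node $i$ are bounded independently of the length of the module. He identified the best bound with the largest multiplicity of a prefundamental representation, and showed that it is $2$ at the short node of $G_2$.

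We take Bi's formula as our starting point. It attaches to $i$ a fundamental weight $\Lambda$ of a simply--laced root system. Set
$$\kappa_i=\max_{\alpha>0}\,(\Lambda,\alpha),\qquad N_i=\prod_{\alpha>0}(\Lambda,\alpha)!\,.$$
We prove that the best bound is $N_i$, for every node in every type. We prove that all the multiplicities at the node $i$ are powers of two if and only if $\kappa_i\le2$. In that case we describe the $\ell$--weights and give the multiplicity of each in the form $2^M$. This extends the result of \cite{CM} to modules of all lengths, at all nodes of types $A$, $B$, $C$, $D$, $G$ and at fourteen nodes of types $E$, $F$. At each remaining node the multiplicity $3$ occurs.

Our second theorem concerns arbitrary simple modules. We define the width of a module and show that the $q$--character of a simple module of width at most two is a sum over a connected component of an explicit graph, with explicit powers of two as coefficients. A converse recognizes such components combinatorially. In contrast with \cite{MY}, both higher multiplicities and several dominant $\ell$--weights are allowed. We do not know whether every simple module whose multiplicities are powers of two has width at most two, and we prove only a weaker necessary condition.

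Several ideas are borrowed. The statistic $M$ is an analogue of the number of loops in a Temperley--Lieb diagram, as used in \cite{RS}, and similar operations on sets of orthogonal roots appear in \cite{CGW}. The upper bound rests on the positivity of theta functions \cite{GHKK} and on the known description of braid moves as mutations \cite{FG}. The last section uses truncated $q$--characters in the sense of Hernandez and Leclerc \cite{HL}, with an induction modelled on the theory of crystal bases.

\section{Preliminaries}

\subsection{} Let $\g$ be a complex simple Lie algebra with set of nodes $I$, numbered as in Bourbaki, Cartan matrix $(a_{ij})$ and dual Coxeter number $h^\vee$. Let $d_i$ be the coprime positive integers with $d_ia_{ij}=d_ja_{ji}$, and put $\rho=\max d_i$. Fix a transcendental number $q$ and put $q_i=q^{d_i}$. The quantum loop algebra $\bu_q$, its generators $x^\pm_{i,r}$, $h_{i,r}$, $K_i^{\pm1}$ and the elements $\psi^\pm_{i,r}$ are as in \cite[Section 1]{CM}. We write $\bu_q(0)$ for the commutative subalgebra generated by the $h_{i,r}$ and $K_i^{\pm1}$.

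\subsection{}\label{sites} A \emph{site} is a pair $y=(i,p)\in I\times\Z$, and we put $y^-=(i,p-2d_i)$. Sites are ordered by $p$, and by $i$ when the values of $p$ agree. We write $\ell$--weights as monomials, following \cite{FR}, and put $Y_y=Y_{i,q^p}$. Let $\mathcal P$ be the free abelian group on the $Y_y$, and let $u_y(m)$ be the exponent of $Y_y$ in $m\in\mathcal P$. Set
$$A_y=A_{i,q^{p-d_i}}=Y_{y^-}Y_y\prod_{j\ne i}\ \prod_{l=1}^{-a_{ji}}Y^{-1}_{(j,\;p-d_i+a_{ji}+2l-1)}.$$
The sites in the double product have second coordinate strictly between $p-2d_i$ and $p$. In particular, $y$ is the last site occurring in $A_y$, and the $A_y$ are multiplicatively independent.

All $\bu_q$--modules will be finite--dimensional and of type 1, with $\ell$--weights in $\mathcal P$. The $q$--character
$$\ch V=\sum_{m\in\mathcal P}(\dim V_m)\,m$$
is multiplicative on tensor products. The simple modules $V(m)$ are indexed by the dominant monomials, that is, those with all $u_y(m)\ge0$. Each $\ell$--weight of $V(m)$ is $m$ times a product of elements $A_y^{-1}$ \cite{FM}.

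\subsection{}\label{strings} A \emph{string} at the node $i$ is a sequence of sites $y_0,\dots,y_l$ at that node with $y_{t-1}=y_t^-$. Its character is
$$\sum_{t=0}^l Y_{y_0}\cdots Y_{y_{l-1}}\,A_{y_{t+1}}^{-1}\cdots A_{y_l}^{-1}.$$
In the term indexed by $t$, the exponent is $1$ at $y_0,\dots,y_{t-1}$, is $0$ at $y_t$, and is $-1$ at $y_{t+1},\dots,y_l$. We call $y_t$ the \emph{hole} of this term.

For every module $V$ and every $i\in I$, the polynomial $\ch V$ is a sum of expressions, each of which is a product of characters of strings at $i$ and of a monomial not involving the node $i$. This follows from the theory for $\mathfrak{sl}_2$ and \cite[Section 3]{FM}.

\subsection{}\label{unfold} Let $\tg=\g$ if $\g$ is simply--laced. For $\g$ of type $B_n$, $C_n$, $F_4$, $G_2$, let $\tg$ be of type $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$ respectively. Folding gives a map $b\mapsto\bar b$ from the vertices of the diagram of $\tg$ onto $I$, whose fibre over $i$ has $d_i$ elements. From now on, roots and the Weyl group $W$ are those of $\tg$. We normalize $(\alpha,\alpha)=2$, and write $\alpha_b$ and $F_b$ for the simple roots and the negative Chevalley generators.

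Fix the height function $b\mapsto\eta_b\in\Z$ of a Q--datum for $\g$ \cite{FO}. Its values on the fibre over $i$ have the same parity and are distinct modulo $2d_i$. If $b$ and $b'$ are adjacent and $d=\min(d_{\bar b},d_{\bar b'})$, then $\eta_b-\eta_{b'}\equiv d \pmod{2d}$. Consider the pairs $(b,p)$ with $p\equiv\eta_b\pmod{2d_{\bar b}}$, listed in an order in which $p$ weakly increases. The vertices of the pairs belonging to any $\rho h^\vee$ consecutive values of $p$ form a reduced word for the longest element $w_0$ \cite[Section 3]{FO}.

\subsection{}\label{extremal} Fix $i\in I$ and a vertex $a$ with $\bar a=i$, and translate $\eta$ so that $\eta_a=0$. Let $\Lambda$ be the fundamental weight at $a$, and $v_\Lambda$ a highest weight vector of the corresponding simple $\tg$--module. Define $\kappa_i$ and $N_i$ as in the introduction, and put $H=\sum_{\alpha>0}(\Lambda,\alpha)$. This is the height of $\Lambda-w_0\Lambda$.

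If $c_1,\dots,c_R$ is a reduced word for $w_0$, the numbers $e_l=(s_{c_{l-1}}\cdots s_{c_1}\Lambda,\alpha_{c_l})$ are the $(\Lambda,\alpha)$, $\alpha>0$, in some order. The lowest weight vector
\begin{equation}\label{lowest}
v_{w_0\Lambda}=F_{c_R}^{(e_R)}\cdots F_{c_1}^{(e_1)}v_\Lambda,\qquad F^{(e)}=F^e/e!,
\end{equation}
does not depend on the word. Its coefficient in $\exp(t_RF_{c_R})\cdots\exp(t_1F_{c_1})v_\Lambda$ is $\prod_l t_l^{e_l}$. Indeed, when all $t_l\ne0$ the product lies in the open Bruhat cell, so this coefficient is a polynomial without zeros on the torus, and hence a monomial.

\subsection{}\label{bi} For $k\ge1$, the Kirillov--Reshetikhin module of length $k$ is
$$W^{(i)}_k=V\bigl(Y_{(i,0)}Y_{(i,2d_i)}\cdots Y_{(i,2(k-1)d_i)}\bigr).$$
Let $(b_1,p_1),\dots,(b_L,p_L)$ be the pairs of \ref{unfold} with $0\le p\le 2(k-1)d_i+\rho h^\vee$. The sites $y_l=(\bar b_l,p_l)$ are distinct. Given $\bn=(n_1,\dots,n_L)\in\Z^L$, set
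$$\mu_l=\Lambda-\sum_{j\le l}n_j\alpha_{b_j},\qquad m(\bn)=\prod_{l=1}^LY_{y_l}^{(\mu_{l-1},\alpha_{b_l})-n_l}.$$
The exponents determine $n_1,n_2,\dots$ in turn, so $\bn\mapsto m(\bn)$ is injective. Let $\mathbf J_k$ be the set of sequences $\bn$ of nonnegative integers with $\mu_L=w_0\Lambda$. For $\bn\in\mathbf J_k$, define $c(\bn)$ by
$$F_{b_L}^{(n_L)}\cdots F_{b_1}^{(n_1)}v_\Lambda=c(\bn)\,v_{w_0\Lambda}.$$
The next statement is \cite[Theorem 1.2]{Bi}, with the minor expanded in divided powers.

\begin{thm} We have $\ch W_k^{(i)}=\sum_{\bn\in\mathbf J_k}c(\bn)\,m(\bn)$.\hfill\qedsymbol
\end{thm}

\section{Closed Formulae for the Multiplicities}

\subsection{}\label{rules} Suppose that $\kappa_i\le2$, and let $\bn\in\mathbf J_k$. Starting from $B_0=\emptyset$, we construct sets $B_1,\dots,B_L$ of roots, each root being taken up to sign. With $\alpha=\alpha_{b_l}$, $e=(\mu_{l-1},\alpha)$ and $B=B_{l-1}$, the rules are
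$$\begin{array}{lll}
\text{(a)}& B_l=B&\text{if $n_l=0$, or if $n_l=e=2$},\\[2pt]
\text{(b)}& B_l=B\cup\{\alpha\}&\text{if $n_l=1$, $e=2$},\\[2pt]
\text{(c)}& B_l=s_\alpha B&\text{if $n_l=1$, $e=1$},\\[2pt]
\text{(d)}& B_l=B\setminus\{\alpha\}&\text{if $n_l=1$, $e=0$, $\alpha\in B$},\\[2pt]
\text{(e)}& B_l=s_{\alpha+\beta}(B\setminus\{\beta\})\quad&\text{if $n_l=1$, $e=0$, $\beta\in B$, $(\alpha,\beta)=-1$}.
\end{array}$$
We shall see that the choice of $\beta$ in (e) has no effect. Call $\bn$ \emph{admissible} if one of the rules applies at every step, and let $M_\bn$ be the number of steps at which (d) is used.

\subsection{}\label{main} Our main result is the following.

\begin{thm} Let $\g$ be of any type, and let $i\in I$, $k\ge1$ and $V=W_k^{(i)}$.
\begin{enumerate}
\item[(i)] If $\kappa_i\le2$, then $\bn\mapsto m(\bn)$ is a bijection from the admissible sequences onto the $\ell$--weights of $V$, and
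$$\ch V=\sum_{\bn\in\mathbf J_k\ \mathrm{admissible}}2^{M_\bn}\,m(\bn).$$
\item[(ii)] For any $i$ and any $\bn\in\mathbf J_k$,
$$\dim V_{m(\bn)}\le\frac{N_i}{n_1!\cdots n_L!}.$$
If $k>\rho H$, the largest multiplicity of $V$ equals $N_i$. If in addition $\kappa_i\le2$, the multiplicities of $V$ are exactly the divisors of $N_i$.
\item[(iii)] If $\kappa_i\ge3$ and $kd_i\ge\rho$, then $V$ has an $\ell$--weight of multiplicity $3$.
\end{enumerate}
\end{thm}

The condition $\kappa_i\le2$ holds at all nodes of types $A$, $B$, $C$, $D$, $G$. In the classical types, $N_i=2^{i(i-1)/2}$ for $C_n$ with $i<n$ and for $D_n$ with $i<n-1$, and $N_i=1$ otherwise. The nodes of types $E$ and $F$ with $\kappa_i\le2$ are as follows.
$$\begin{array}{c|ccccc|cccc|cc|ccc}
&\multicolumn{5}{c|}{E_6}&\multicolumn{4}{c|}{E_7}&\multicolumn{2}{c|}{E_8}&\multicolumn{3}{c}{F_4}\\
i&1&2&3&5&6&1&2&6&7&1&8&1&2&4\\ \hline
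\log_2N_i&0&1&5&5&0&1&7&10&0&14&1&0&5&1
\end{array}$$
As examples with $\kappa_i\ge3$, we have $N_3=2^96^2$ for $F_4$ and $N_4=2^{30}6^{20}24^{15}120^6720^5$ for $E_8$. The only module covered by neither (i) nor (iii) is the fundamental module $W^{(3)}_1$ of type $F_4$, for which see \cite{He}. By \cite[Corollary 1.3]{Bi}, part (ii) shows that $N_i$ is also the largest multiplicity of the negative prefundamental representation at $i$.

\subsection{} We turn to arbitrary simple modules. A \emph{frame} is a coset $\Gamma\subset\mathcal P$ of the group generated by the $A_y$, together with functions $n_y:\Gamma\to\Z$, one for each site, with the following property: multiplication by $A_y^{-1}$ lowers $n_y$ by one, raises $n_{y^-}$ by one, and leaves the other functions unchanged. Thus $\Gamma$ determines each $n_y$ up to an additive constant. A module has \emph{width at most $w$} if its $\ell$--weights lie in a frame and satisfy $0\le n_y\le w$ for all $y$. This property passes to subquotients, and the bounds add under tensor products.

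Fix a frame, and set
$$\Omega=\{m\in\Gamma:\ 0\le n_y(m)\le2-|u_y(m)|\ \text{ for all }y\}.$$
The function $f_y=u_{y^-}-u_y$ is constant on each \emph{$y$--line} $\{mA_y^l:l\in\Z\}$. We join two elements $m$ and $mA_y^{-1}$ of $\Omega$ by an edge if $f_y(m)\in\{1,2\}$. An oriented edge has label $0$ if $f_y=1$. If $f_y=2$, one of its ends has $(u_{y^-},u_y)=(1,-1)$, and the label is $1$ in the direction of that end and $-1$ in the opposite direction.

\subsection{}\label{second}
\begin{thm} Let $\g$ be of any type.
\begin{enumerate}
\item[(i)] Let $V(m_+)$ have width at most two, and use a frame exhibiting this. Then its $\ell$--weights form the connected component $K$ of $m_+$ in $\Omega$. The sum $M(m)$ of the labels along a path from $m_+$ to $m$ does not depend on the path, and
$$\ch V(m_+)=\sum_{m\in K}2^{M(m)}\,m.$$
\item[(ii)] Conversely, let $K$ be a finite component of $\Omega$ in which the labels add up to zero along every closed path. Suppose that, for all $y$, each $y$--line which meets $K$ and has $f_y>0$ contains $f_y+1$ points of $\Omega$. Then $K$ is the set of $\ell$--weights of a simple module.
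\item[(iii)] If all the multiplicities of a module are powers of two, then its $\ell$--weights satisfy $|u_y|\le2$ for all $y$.
\end{enumerate}
\end{thm}

\begin{cor} The module $W_k^{(i)}$ has width at most $\kappa_i$. Hence part \textup{(i)} applies to every composition factor of a tensor product of two Kirillov--Reshetikhin modules at nodes $i,j$ with $\kappa_i=\kappa_j=1$. Nonisomorphic factors of such a product have no $\ell$--weight in common.
\end{cor}

\begin{proof} Move one unit of $\bn$ from the pair $(b,p)$ to the pair $(b,p-2d_{\bar b})$. The exponents of $m(\bn)$ at these two pairs drop by one, and the exponent rises by one at each intermediate pair whose vertex is adjacent to $b$. By the congruences in \ref{unfold}, this multiplies $m(\bn)$ by $A^{-1}_{(\bar b,p)}$. Any two elements of $\mathbf J_k$ are related in $\Z^L$ by such moves and their inverses. So there is a frame in which $n_{y_l}(m(\bn))=n_l$ and $n_y(m(\bn))=0$ at all other sites. Finally, $c(\bn)\ne0$ forces $n_l\le\kappa_i$. The remaining assertions follow from part (i), applied in a single frame for the tensor product.
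\end{proof}

Theorem \ref{main} is proved in Sections 3 and 4, and Theorem \ref{second} in Section 5.

\section{The Case $\kappa_i\le2$}

\subsection{} Choose Chevalley root vectors $X_\alpha$ with $X_{-\alpha_b}=F_b$. Let $v_\nu$, $\nu\in W\Lambda$, be the extremal weight vectors obtained from $v_\Lambda$ by the standard lifts $\dot s_\alpha$ of the reflections. They are defined up to sign, and the $\dot s_\alpha$ permute both the $v_\nu$ and the $X_\beta$ up to sign. Since $\kappa_i\le2$, every weight $\mu$ of the module satisfies $|(\mu,\alpha)|\le2$ for all roots $\alpha$. For a vector $v$ of weight $\mu$, the theory of $\mathfrak{sl}_2$ therefore gives
\begin{equation}\label{sl2}
\begin{aligned}
&X_{-\alpha}v=0&&\text{if }(\mu,\alpha)<0,\\
&X_{-\alpha}v=\pm\dot s_\alpha v&&\text{if }(\mu,\alpha)=1,\\
&X_{-\alpha}v=\pm X_\alpha\dot s_\alpha v,\quad X_{-\alpha}^2v=\pm2\dot s_\alpha v&&\text{if }(\mu,\alpha)=2.
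\end{aligned}
\end{equation}

Call $(\mu,B)$ an \emph{orthogonal pair} if $B$ is a set of roots, orthogonal to each other and to $\mu$, such that $\nu=\mu+\sum_{\beta\in B}\beta$ lies in $W\Lambda$. Put
$$v(\mu,B)=\Bigl(\prod_{\beta\in B}X_{-\beta}\Bigr)v_\nu .$$
Root vectors of orthogonal roots commute, because $\tg$ is simply--laced. Changing the sign of $\beta\in B$ replaces $\nu$ by $s_\beta\nu$, and by \eqref{sl2} it changes $v(\mu,B)$ at most by a sign. So the roots in $B$ may be taken up to sign. We have $\dot s_\alpha v(\mu,B)=\pm v(s_\alpha\mu,s_\alpha B)$. Applying $|(\nu,\alpha)|\le2$ with a suitable choice of signs gives
\begin{equation}\label{two}
|(\mu,\alpha)|+\sum_{\beta\in B}|(\beta,\alpha)|\le2 .
\end{equation}

\subsection{}
\begin{lem} Suppose that $(\mu_{l-1},B_{l-1})$ is an orthogonal pair, and let $v=v(\mu_{l-1},B_{l-1})$. If no rule of \ref{rules} applies at step $l$, then $F_{b_l}^{(n_l)}v=0$. Otherwise $(\mu_l,B_l)$ is an orthogonal pair, and $F_{b_l}^{(n_l)}v$ equals $\pm2v(\mu_l,B_l)$ in case \textup{(d)} and $\pm v(\mu_l,B_l)$ in the other cases.
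\end{lem}

\begin{proof} Write $\mu=\mu_{l-1}$ and use the notation of \ref{rules}. There is nothing to prove if $n_l=0$. If $n_l\ge2$, the vector vanishes unless $e-2n_l\ge-2$, that is, unless $n_l=e=2$. In that case it equals $\pm\dot s_\alpha v$, and $s_\alpha B=B$ by \eqref{two}.

Let $n_l=1$. The cases $e<0$ and $e=1$ follow from \eqref{sl2}. If $e=2$, then $\alpha$ is orthogonal to $B$ by \eqref{two}, and $X_{-\alpha}v=v(\mu-\alpha,B\cup\{\alpha\})$ by definition.

Now let $e=0$. If $\alpha\in B$, then
$$X_{-\alpha}v=\pm X_{-\alpha}^2v(\mu+\alpha,B\setminus\{\alpha\})=\pm2v(\mu-\alpha,B\setminus\{\alpha\}).$$
If $\alpha$ is orthogonal to $B$, then $X_{-\alpha}$ commutes with the $X_{-\beta}$. It kills the extremal vector $v_\nu$, since $(\nu,\alpha)=0$, and so it kills $v$.

In the remaining case, $B$ contains a root $\beta$ with $(\alpha,\beta)=-1$. Write $v=\pm X_{-\beta}v'$, where $v'=v(\mu+\beta,B\setminus\{\beta\})$. We have $(\mu+\beta,\alpha)=-1$ and $(\mu+\beta,\alpha+\beta)=1$, so \eqref{sl2} gives
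$$X_{-\alpha}v=\pm[X_{-\alpha},X_{-\beta}]v'=\pm\dot s_{\alpha+\beta}v'=\pm v\bigl(\mu-\alpha,s_{\alpha+\beta}(B\setminus\{\beta\})\bigr).$$
By \eqref{two} there is at most one other choice $\gamma$ for $\beta$, and then both choices replace $\{\beta,\gamma\}$ by $\{\alpha+\beta+\gamma\}$.
\end{proof}

\subsection{}{\it Proof of Theorem \ref{main}\textup{(i)}.} Apply the lemma repeatedly, starting from $v_\Lambda=v(\Lambda,\emptyset)$. If $\bn$ is not admissible, then $c(\bn)=0$. If it is admissible, then $(w_0\Lambda,B_L)$ is an orthogonal pair, and comparing norms gives $B_L=\emptyset$. Hence $c(\bn)=\pm2^{M_\bn}$. By Theorem \ref{bi} this number is $\dim V_{m(\bn)}$, so the sign is positive.\hfill\qedsymbol

\section{The Case of an Arbitrary Node}

\subsection{}\label{bound} The definition of $c(\bn)$ makes sense for any word $b_1,\dots,b_L$ in the vertices.

\begin{prop} For every word and every sequence $\bn$ of nonnegative integers with $\mu_L=w_0\Lambda$, we have $c(\bn)\,n_1!\cdots n_L!\le N_i$.
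\end{prop}

We first deduce the rest of Theorem \ref{main}. The inequality in (ii) follows from the proposition and Theorem \ref{bi}. Every vertex occurs among the pairs belonging to any $2\rho$ consecutive values of $p$. Hence, if $k>\rho H$, every word of length at most $H$ is a subword of the word in \ref{bi}. Replacing each $F^{(e)}$ in \eqref{lowest} by $e$ separate factors $F$ therefore gives $\bn\in\mathbf J_k$ with $c(\bn)=N_i$. If $\kappa_i\le2$, replacing only some of the factors $F^{(2)}$ gives every divisor of $N_i$. No other multiplicity occurs, by part (i) and the inequality.

For (iii), use the reduced word formed by the pairs with $p>2(k-1)d_i$, and give these pairs the exponents in \eqref{lowest}. The first nonzero exponent is at $(a,2kd_i)$. Since $\kappa_i\ge3$, some positive root has $(\Lambda,\alpha)=3$, so some pair $(b,p)$ has exponent $3$. Move one unit of this exponent, and all the earlier nonzero exponents, by subtracting $2\rho$ from their second coordinates. This is possible because $2kd_i\ge2\rho$. The effect on \eqref{lowest} is to replace $F_b^{(3)}$ by $F_b^{(2)}F_b$, so the new sequence has $c(\bn)=3$.

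\subsection{}\label{theta} The proof of the proposition uses cluster algebras of geometric type, with the frozen variables inverted. We assume that the extended exchange matrix $(b_{jl})$ has full rank and skew--symmetric principal part. A \emph{cluster monomial} is a Laurent monomial in the variables $\xi_j$ of some seed in which the mutable variables have nonnegative exponents. The \emph{exchange ratios} of the seed are the monomials $\zeta_l=\prod_j\xi_j^{b_{jl}}$, for $l$ mutable.

A function which is a Laurent polynomial in one seed and in all adjacent seeds is so in every seed \cite[Corollary 1.7, Proposition 1.8]{BFZ}. Such functions form the upper cluster algebra. An element of this algebra which is a Laurent monomial in some seed is a cluster monomial, since a negative exponent at a mutable variable would give a denominator $1+\zeta_l$ after mutation.

\begin{thm}[{\cite[Theorem 0.3, Proposition 6.4]{GHKK}}] The upper cluster algebra contains a linearly independent set $\Theta$, which includes all cluster monomials and has the following properties.
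\begin{enumerate}
\item[(i)] A product of elements of $\Theta$ is a finite linear combination of elements of $\Theta$ with nonnegative coefficients.
\item[(ii)] Each element of $\Theta$ has nonnegative Laurent coefficients in every seed.
\item[(iii)] A cluster monomial of a seed does not occur in the Laurent expansion, in that seed, of any other element of $\Theta$.\hfill\qedsymbol
\end{enumerate}
\end{thm}

In the language of \cite{GHKK}, part (iii) says that a broken line cannot bend if its endpoint lies inside a cluster chamber and its final exponent lies in the closure of that chamber.

\subsection{} By appending letters with exponent zero, we may assume that the word in Proposition \ref{bound} ends with a reduced word for $w_0$. For indeterminates $t_1,\dots,t_L$, put
$$g=\exp(t_LF_{b_L})\cdots\exp(t_1F_{b_1}),\qquad P=\sum_\bn c(\bn)\,t^\bn,\qquad E_b=\sum_{l:\,b_l=b}t_l .$$
Then $P$ is the coefficient of $v_{w_0\Lambda}$ in $gv_\Lambda$, and each $E_b$ is also a matrix coefficient of $g$.

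Call $l$ mutable if the letter $b_l$ occurs again, and let $l^+$ be its next position. For mutable $l$, set
$$\zeta_l=t_l/t_{l^+},\qquad \phi_l(t^\bn)=n_l+n_{l^+}+\sum_{l<j<l^+}(\alpha_{b_l},\alpha_{b_j})\,n_j .$$
For the other $l$, set $\phi_l(t^\bn)=n_l$. These linear forms are unitriangular, so the group of Laurent monomials in the $t_l$ has a basis $\xi_1,\dots,\xi_L$ with $\phi_l(\xi_j)=-\delta_{lj}$. Consider the Poisson bracket
\begin{equation}\label{bracket}
\{t_l,t_j\}=(\alpha_{b_l},\alpha_{b_j})\,t_lt_j\qquad(l<j).
\end{equation}
It satisfies $\{\zeta_l,t^\bn\}=2\phi_l(t^\bn)\,\zeta_lt^\bn$, so $\phi_l(\zeta_j)$ is skew--symmetric in the mutable indices. The $\zeta_l$ are multiplicatively independent. Thus the $\xi_l$ form a seed as in \ref{theta}, with exchange ratios $\zeta_l$.

The relations $\{\zeta_l,\xi_j\}=-2\delta_{lj}\zeta_l\xi_j$ are preserved by mutation \cite{GSV}. Mutation of any seed at an exchange ratio $\zeta$ can therefore be described as follows. Let $s$ be a Laurent monomial of the seed, with $\{\zeta,s\}=2f\zeta s$. Then $s(1+\zeta)^f$ is a Laurent monomial of the new seed. The exchange ratio $\zeta$ becomes $\zeta^{-1}$, and any other exchange ratio $s$ becomes
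\begin{equation}\label{mut}
s(1+\zeta)^f\quad\text{if }f\ge0,\qquad s(1+\zeta^{-1})^f\quad\text{if }f\le0 .
\end{equation}

\subsection{}\label{monomials}
\begin{lem} The polynomials $E_b$ and $P$ are cluster monomials. Moreover, there are algebraically independent Laurent monomials $s_1,\dots,s_R$ of a single seed such that
$$P=\prod_ls_l^{e_l},\qquad \sum_bE_b=\sum_ls_l,$$
where the $e_l$ are as in \ref{extremal}.
\end{lem}

\begin{proof} We first show that every matrix coefficient of $g$ lies in the upper cluster algebra. Let $l$ be mutable and $F=F_{b_l}$, and fix the exponents $n_j$ for $j\ne l,l^+$. Let $X$ be the product of the divided powers between the positions $l$ and $l^+$, and put $d=-\sum_{l<j<l^+}(\alpha_{b_l},\alpha_{b_j})n_j$. The Serre relations give $(\operatorname{ad}F)^{d+1}X=0$, and
$$\exp(t_{l^+}F)\,X\exp(t_lF)=\bigl(\exp(t_{l^+}\operatorname{ad}F)X\bigr)\exp\bigl((t_l+t_{l^+})F\bigr).$$
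For $f>0$, the part of degree $d+f$ in $t_l,t_{l^+}$ is thus divisible by $(t_l+t_{l^+})^f$. So the terms with $\phi_l=f$ have a sum divisible by $(1+\zeta_l)^f$. This is the condition for being a Laurent polynomial after mutation at $l$.

Consider a sequence of algebraically independent Laurent monomials of a seed, each labelled by a vertex. Call it \emph{adapted} if its brackets have the form \eqref{bracket}, and if each term divided by the next term with the same label is an exchange ratio. The sequence $(t_1,\dots,t_L)$ is adapted to the initial seed. We use three moves on consecutive terms:
\begin{enumerate}
\item[(1)] interchange two terms whose labels are distinct and not adjacent;
\item[(2)] replace $(s,s')$, with labels $b,b$, by $s+s'$, with label $b$;
\item[(3)] for adjacent $b,c$, replace $(s,r,s')$, with labels $b,c,b$, by
$$\Bigl(\frac{rs'}{s+s'},\ s+s',\ \frac{rs}{s+s'}\Bigr),\quad\text{with labels }c,b,c.$$
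\end{enumerate}
These moves preserve the sum of the terms and the corresponding product of exponentials. They preserve algebraic independence and, by direct computation, the form \eqref{bracket} of the brackets.

Move (1) keeps a sequence adapted. After (2) or (3), the sequence is adapted to the seed mutated at $\zeta=s/s'$. Indeed, the number $f$ equals $1$ for $s$ and $s'$, equals $-1$ for $r$, and vanishes for the other terms. So the new terms are Laurent monomials of the new seed. By \eqref{mut}, the ratios which change, apart from $\zeta\mapsto\zeta^{-1}$, are
$$\frac{s_-}{s}\mapsto\frac{s_-}{s+s'},\qquad \frac{s'}{s_+}\mapsto\frac{s+s'}{s_+},\qquad \frac{r_-}{r}\mapsto\frac{r_-(s+s')}{rs'},\qquad \frac{r}{r_+}\mapsto\frac{rs}{(s+s')r_+}.$$
Here $s_\mp$ and $r_\mp$ are the preceding and following terms with labels $b$ and $c$, when they exist. These are the ratios required by the new sequence.

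A word which is not reduced can be changed by braid moves into one with two equal consecutive letters. Hence the moves transform our word into a reduced word for its Demazure product, which is $w_0$. Let $s_1,\dots,s_R$ be the resulting sequence. By \ref{extremal} we have $P=\prod s_l^{e_l}$, so $P$ is a cluster monomial.

Finally, the subsequence of $(t_1,\dots,t_L)$ formed by the terms with label $b$ is also adapted. Repeating move (2) on it shows that $E_b$ is a Laurent monomial of some seed, and hence a cluster monomial.
\end{proof}

\subsection{}{\it Proof of Proposition \ref{bound}.} By Lemma \ref{monomials} and Theorem \ref{theta}(i), the polynomial
$$(t_1+\dots+t_L)^H=\Bigl(\sum_bE_b\Bigr)^H=(s_1+\dots+s_R)^H$$
is a nonnegative combination of elements of $\Theta$. By Theorem \ref{theta}(iii), the coefficient of $P\in\Theta$ in this combination is the coefficient of $\prod s_l^{e_l}$ on the right, which is $H!/N_i$. By Theorem \ref{theta}(ii), the difference
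$$(t_1+\dots+t_L)^H-\frac{H!}{N_i}\,P$$
has nonnegative coefficients in the $t_l$. Its coefficient at $t^\bn$ is $H!/(n_1!\cdots n_L!)-H!\,c(\bn)/N_i$.\hfill\qedsymbol

\section{The Case of Width Two}

\subsection{}\label{div} Say that a Laurent polynomial with rational coefficients satisfies $(D_y)$ if, on every $y$--line with $f_y>0$, the sum of its terms is divisible by $(1+A_y^{-1})^{f_y}$.

\begin{lem} The $q$--character of every module satisfies $(D_y)$ for all $y$. If the $\ell$--weights of a module satisfy $0\le n_y\le2$ for all $y$, then they lie in $\Omega$.
\end{lem}

\begin{proof} Use \ref{strings} at the node of $y$. The terms of the character of a string have $f_y\le1$. Equality holds exactly when the string contains $y^-$ and $y$ and the hole is one of these sites. The two such terms have ratio $A_y^{-1}$. Hence, in a product of strings, the terms with $f_y=f>0$ have a sum divisible by $(1+A_y^{-1})^f$.

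If $m$ is an $\ell$--weight, then in a product containing $m$ at least $|u_y(m)|$ strings pass through $y$ and have their hole elsewhere. Moving that many holes to $y$ gives an $\ell$--weight at which $n_y$ equals $n_y(m)+|u_y(m)|$. This number is therefore at most $2$.
\end{proof}

The same description proves Theorem \ref{second}(iii). Suppose that some $\ell$--weight has an exponent of absolute value at least $3$. Then, for some $y$, one of the products has at least three strings containing both $y^-$ and $y$. Let $e\ge3$ be the largest number of such strings in any of the products. In a term with $f_y=e$, these $e$ strings have their holes at $y^-$ or $y$, and the other strings contribute $0$ to $u_{y^-}$ and to $u_y$. So on a $y$--line with $f_y=e$ the character is $c\,m(1+A_y^{-1})^e$, where $m$ is the point with $u_y=0$, and $c>0$ for some line. The multiplicities $c$, $ce$ and $c\binom e2$ cannot all be powers of two.

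\subsection{}\label{lines} Let $m,m'\in\Omega$. If $u_y(m)\ne0$, then $n_y(m)\le1$, while $n_y(m')\ge0$. Hence
\begin{equation}\label{gap}
\begin{aligned}
(n_y-u_y)(m)=(n_y-u_y)(m'),\ \ u_y(m)\ge1\ &\implies\ u_y(m')\ge u_y(m)-1,\\
(n_y+u_y)(m)=(n_y+u_y)(m'),\ \ u_y(m)\le-1\ &\implies\ u_y(m')\le u_y(m)+1.
\end{aligned}
\end{equation}

\begin{lem} Let $\chi$ be supported on $\Omega$ and satisfy all the $(D_y)$. Then its support is a union of components, and its restriction to each component satisfies all the $(D_y)$. Along an edge with label $\epsilon$, the coefficient of $\chi$ is multiplied by $2^\epsilon$.
\end{lem}

\begin{proof} Consider the points of $\Omega$ on a $y$--line with $f=f_y>0$. If $f\ge3$, there are at most two, and they are consecutive, so $(D_y)$ forces $\chi$ to vanish on the line. If $f=2$, the possible values of $(u_{y^-},u_y)$ are $(2,0)$, $(1,-1)$, $(0,-2)$, and $(D_y)$ forces the coefficients to be $c,2c,c$.

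If $f=1$, the possible values are $(2,1)$, $(1,0)$, $(0,-1)$, $(-1,-2)$. The functions $n_y-u_y$ and $n_{y^-}+u_{y^-}$ are constant on the line. By \eqref{gap}, the first value excludes the third and fourth, and the fourth excludes the second. So $\Omega$ contains at most two points of the line, they are consecutive, and $(D_y)$ forces the coefficients to be $c,c$.
\end{proof}

\subsection{}\label{positive}
\begin{prop} Let $\chi$ be supported on $\Omega$, have nonnegative coefficients, and satisfy all the $(D_y)$. Then $\chi$ is a nonnegative linear combination of $q$--characters of simple modules.
\end{prop}

This implies the remaining parts of Theorem \ref{second}. In (i), Lemmas \ref{div} and \ref{lines} show that the proposition applies to the restriction of $\ch V(m_+)$ to each component. Simple characters are linearly independent, so every such restriction is a multiple of $\ch V(m_+)$. Hence only one component occurs. The coefficient of $m_+$ is $1$, and Lemma \ref{lines} gives the other coefficients.

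In (ii), define $M(m)$ using any base point of $K$. The hypotheses and the description of the lines in \ref{lines} show that $\sum_{m\in K}2^{M(m)}m$ satisfies all the $(D_y)$. By the proposition, some simple module has all its $\ell$--weights in $K$. By Lemma \ref{lines}, they exhaust $K$.

It remains to prove the proposition, which we do by adding one site at a time.

\subsection{} On any module, $x^\pm_{i,r}$ is a sum of operators $x^\pm_{y,r}$, indexed by the sites $y=(i,p)$, which multiply $\ell$--weights by $A_y^{\pm1}$. Moreover, $a_y^{-r}x^\pm_{y,r}$ is a polynomial in $r$, where $a_y=q^{p-d_i}$; see \cite{Y}. Thus we can define $x_y^\pm(\varphi)$ for every rational function $\varphi(w)$ regular at $a_y$, so that it depends linearly on a finite Taylor expansion at $a_y$ and $x_y^\pm(w^r)=x^\pm_{y,r}$.

The series $\sum_{r\ge0}\psi^\pm_{i,\pm r}w^{\mp r}$ are the expansions of one rational function $\psi_i(w)$, and $\psi^+_{i,r}-\psi^-_{i,r}$ is the sum of the residues of $w^{r-1}\psi_i(w)\,dw$ on $\mathbf C^\times$. Separate the defining relations of $\bu_q$ according to the change of $\ell$--weight and the exponentials $a_y^r$. This gives, for $y$ at the node $i$,
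\begin{equation}\label{rel}
\begin{aligned}
{}[h_{j,r},x_y^\pm(\varphi)]&=\pm\tfrac1r[ra_{ji}]_{q_j}\,x_y^\pm(w^r\varphi),\\
[x_y^+(\varphi),x_{y'}^-(\varphi')]&=\frac{\delta_{yy'}}{q_i-q_i^{-1}}\operatorname*{Res}_{w=a_y}\varphi(w)\varphi'(w)\psi_i(w)\frac{dw}w .
\end{aligned}
\end{equation}

Let $z$ be a site. By a \emph{$z$--module} we mean a finite--dimensional $\bu_q(0)$--module of type 1, with rational $\psi_i(w)$ and $\ell$--weights in $\mathcal P$, equipped with operators $x_y^\pm(\varphi)$ for $y\le z$ which multiply $\ell$--weights by $A_y^{\pm1}$ and satisfy \eqref{rel}. A \emph{highest vector} is an eigenvector of $\bu_q(0)$ killed by all the $x_y^+(\varphi)$.

Every nonzero submodule contains a highest vector. The residues in \eqref{rel} lie in the image of $\bu_q(0)$, so a highest vector generates its submodule under the $x_y^-(\varphi)$ alone. Hence a simple $z$--module has a unique highest vector up to scalars. The $\ell$--weight of this vector determines the module: for two simple modules with the same highest $\ell$--weight, the sum of the highest vectors generates a proper submodule of the direct sum, which is the graph of an isomorphism. The same statements hold for lowest vectors.

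\subsection{}\label{basis} Call a monomial $m$ \emph{$z$--dominant} if $u_y(m)\ge0$ for all $y\le z$. We construct a simple $z$--module $S_z(m)$ with highest $\ell$--weight $m$. Let $\mathcal Q_z$ be the group generated by the $A_y$ with $y\le z$. Write $m=m'm''$, where $m'$ involves only the sites $y\le z$ and $m''$ only the later ones.

The sum of the $\ell$--weight spaces of $V(m')$ belonging to $m'\mathcal Q_z$ is a $z$--module generated by its highest vector. It is killed by the $x_y^+(\varphi)$ with $y>z$. So any highest vector in it is a highest vector of $V(m')$, and it is simple. Let $\theta_i(w)$ be the eigenvalue of $\psi_i(w)$ corresponding to $m''$. The factor contributed by $Y_{(i,p)}$ has its zero at $q^{p-d_i}$ and its pole at $q^{p+d_i}$. Hence $\theta_i$ is regular and nonzero at $a_y$ for all $y\le z$ at the node $i$. Replace $\psi_i$ by $\theta_i\psi_i$ and $x_y^+(\varphi)$ by $x_y^+(\theta_i\varphi)$. This preserves \eqref{rel} and multiplies all $\ell$--weights by $m''$. The result is $S_z(m)$.

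We also allow $z=\infty$, with $S_\infty(m)=V(m)$. Let $\mathcal K_z$ be the space of Laurent polynomials which satisfy $(D_y)$ for all $y\le z$.

\begin{lem} The characters of the $S_z(m)$, for $z$--dominant $m$, form a basis of $\mathcal K_z$. A simple $z$--module whose character lies in $\mathcal K_z$ is one of the $S_z(m)$.
\end{lem}

\begin{proof} For $y\le z$, a $y$--line lies in one coset of $\mathcal Q_z$, and $f_y(m'')=0$. So $\ch S_z(m)\in\mathcal K_z$ by Lemma \ref{div}, and we may work in a single coset of $\mathcal Q_z$. Order this coset by declaring that $m\prod A_y^{-v_y}$ is smaller than $m$ when the first nonzero $v_y$ is positive. The largest monomial of $\ch S_z(m)$ is $m$, so these characters are linearly independent.

We claim that the largest monomial $m$ of any nonzero $\chi\in\mathcal K_z$ is $z$--dominant. Otherwise, let $y\le z$ be the first site with $u_y(m)<0$, and put $z_1=y$ and $z_{j+1}=z_j^-$. We construct monomials $m_0=m,m_1,m_2,\dots$ of $\chi$ with
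$$m_j=m_{j-1}A_{z_j}^{-l_j},\qquad l_j>0,\qquad u_{z_{j+1}}(m_j)<0.$$
Given $m_{j-1}$, we have $u_{z_{j+1}}(m_{j-1})=u_{z_{j+1}}(m)\ge0$, and $f=f_{z_j}(m_{j-1})$ exceeds this number. For $l>0$, the monomial $m_{j-1}A_{z_j}^l$ is larger than $m$ and so does not occur in $\chi$. By $(D_{z_j})$, some $m_{j-1}A_{z_j}^{-l}$ with $l\ge f$ does occur, and we take it for $m_j$. This gives infinitely many monomials of $\chi$, which is absurd. The claim follows, and with it the last assertion of the lemma.

We can now subtract a multiple of $\ch S_z(m)$ from $\chi$ and repeat. To see that this stops, it suffices to show that, for any $m$, only finitely many $m\prod_{y\le z}A_y^{-v_y}$ with $v_y\ge0$ are $z$--dominant. The last $y$ with $v_y>0$ must occur in $m$. Dominance at $y^-$ bounds $v_y$ by $u_{y^-}(m)$ plus a finite sum of numbers $v_{y'}$ with $(y')^-<y^-$. By induction on $y^-$, each $v_y$ is therefore bounded, and it vanishes if $y^-$ precedes all the sites of $m$.
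\end{proof}

\subsection{}\label{slices} Let $z'$ be the site immediately preceding $z$. Call $u_z(m)$ the \emph{level} of a monomial $m$. For $S=S_z(m)$, let $S^+$ and $S^-$ be the sums of the $\ell$--weight spaces of largest and of smallest level. The level of $S^+$ is $u_z(m)\ge0$.

\begin{lem} Both $S^+$ and $S^-$ are of the form $S_{z'}(m')$, and each of them determines $S$.
\end{lem}

\begin{proof} The operators $x_y^\pm(\varphi)$ with $y<z$ preserve the level, while $x_z^\pm(\varphi)$ changes it by $\pm1$. So $S^+$ is a $z'$--module, generated by the highest vector of $S$. Any highest vector of $S^+$ is also killed by the $x_z^+(\varphi)$, and is therefore the highest vector of $S$. Hence $S^+$ is simple and determines $S$. The same argument with lowest vectors applies to $S^-$. Finally, the part of an element of $\mathcal K_z$ at a fixed level lies in $\mathcal K_{z'}$, so Lemma \ref{basis} applies to $S^\pm$.
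\end{proof}

\subsection{}{\it Proof of Proposition \ref{positive}.} Fix a finite subset $\Sigma$ of $\Omega$. We prove the following by induction on the site $z$: if $\chi\in\mathcal K_z$ is supported on $\Sigma$ and has nonnegative coefficients, then its expansion
$$\chi=\sum_Sc_S\ch S$$
in the basis of Lemma \ref{basis} has all $c_S\ge0$. If $z$ precedes every site occurring in $\Sigma$, then $\ch S_z(m)=m$ for all $m\in\Sigma$, and the statement is clear.

For the inductive step, we may assume that $\chi$ is nonzero and lies in one coset of $\mathcal Q_z$. The function $n_z-u_z$ is constant on this coset. Let $u^+$ and $u^-$ be the largest and smallest levels occurring in the modules $S$ with $c_S\ne0$. The part of $\chi$ at level $u^\pm$ is $\sum c_S\ch S^\pm$, where the sum is over those $S$ which reach that level. By Lemma \ref{slices}, these $\ch S^\pm$ are distinct basis elements of $\mathcal K_{z'}$. So $\chi$ has monomials at both levels, and by induction $c_S\ge0$ for every $S$ reaching one of them.

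Suppose that some $S$ with $c_S\ne0$ reaches neither level. The level of $S^+$ is nonnegative and lies strictly between $u^-$ and $u^+$. Then $u^+\ge1$ and $u^-\le u^+-2$, which contradicts \eqref{gap}. This completes the induction.

Now let $\chi$ be as in the proposition. By Lemma \ref{basis} with $z=\infty$, it is a finite sum $\sum c_m\ch V(m)$. Choose a site $z$ so late that $S_z(m)=V(m)$ for every $m$ in this sum. The statement just proved gives $c_m\ge0$.\hfill\qedsymbol

\end{document}
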